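\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\ub}{\mathbf u}
\newcommand{\gb}{\mathbf g}

\begin{document}

\title{On the collapse at positive area of\\ weakly regular Einstein--Euler spacetimes with plane symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grubic and LeFloch proved that the area of the symmetry orbits of a contracting Gowdy-symmetric Einstein--Euler spacetime tends to zero when a certain invariant does not vanish, and gave spatially homogeneous examples in which it does not tend to zero. We treat plane-symmetric data, for which the invariant vanishes, with arbitrarily large variation. We construct developments whose total variation is bounded by a power of the area, uniformly up to the singularity, and we give a necessary and sufficient condition for them to end at positive area. This happens for an open set of inhomogeneous data, with shocks of any strength, and the future boundary is then a crushing curvature singularity. The collapse of the homogeneous examples is stable within plane symmetry. For a smaller open set of data, we show that every entropy solution ends at positive area.
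\end{abstract}

\section{Introduction}

In a cosmological spacetime with two commuting spacelike Killing fields, the area of the symmetry orbits is a natural time function, and one would like to know its range. In the contracting direction it usually decreases to zero. This was shown by Moncrief \cite{Moncrief} for vacuum Gowdy spacetimes, by Isenberg and Weaver \cite{IW} for non-flat vacuum $T^2$-symmetric spacetimes, and by Weaver \cite{Weaver} and Smulevici \cite{Smulevici} in the presence of Vlasov matter.

For a compressible fluid, shocks must be allowed. LeFloch and Rendall \cite{LR} constructed areal foliations of weakly regular Einstein--Euler spacetimes with Gowdy symmetry on $T^3$. Grubic and LeFloch proved that the area tends to zero if the density is small \cite{GL13}, or if a conserved invariant $\Dcal$ of the gravitational field is non-zero \cite[Theorem 1.1]{GL15}. They also found that their condition is sharp among spatially homogeneous spacetimes: when the gravitational wave energy vanishes, a homogeneous solution ends at positive area exactly when its normalized density exceeds $1$ \cite[Theorem 2.4]{GL15}. Recently, Le Floch and LeFloch \cite{LL1,LL2} extended the existence theory to $T^2$ symmetry and finite energy. In their theory either the area or the conformal length of the slices tends to zero, and the first alternative is generic for Gowdy symmetry.

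To our knowledge, no inhomogeneous Einstein--Euler spacetime in this class was known to end at positive area, and the known examples were expected to be unstable \cite{LeFloch}. The estimates in the works above deteriorate when the conformal length tends to zero. In the present paper we obtain estimates which do not, for all data with vanishing gravitational wave energy. These are the plane-symmetric data, and they have $\Dcal=0$.

More precisely, we consider the equations
\be\label{EE}
G_{\alpha\beta}=T_{\alpha\beta}=(1+k^2)\mu\,u_\alpha u_\beta+k^2\mu\,g_{\alpha\beta},\qquad 0<k<1,
\ee
for a metric on $[t_0,t_1)\times T^3$, with $t_0<t_1\le0$, of the form
\be\label{metric}
g=\Omega^2(-dt^2+b^2d\theta^2)+|t|\big((dx^2)^2+(dx^3)^2\big),\qquad\theta\in S^1=\mathbb R/\mathbb Z .
\ee
The orbits have area $|t|$. Let $v=\tanh\vp$ be the velocity of the fluid relative to the slices, and set
$$
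w:=|t|\Omega^2\mu,\qquad\rho:=w(\cosh^2\vp+k^2\sinh^2\vp),\qquad\alpha:=\tfrac14(1+3k^2).
$$
The conformal length, the energy, the mean normalized density and the variation of a slice are
\be\label{func}
L:=\int_{S^1}b\,d\theta,\qquad E:=\int_{S^1}b\rho\,d\theta,\qquad m:=\frac{4|t|E}{3L},\qquad W:=\TV(\log\mu)+\TV(\vp)+E .
\ee
Their initial values are $L_0,E_0,m_0,W_0$. For homogeneous solutions, $m$ is the normalized density of \cite{GL15}, and if $m_0>1$ they end at the time
$$
\overline t(m_0):=t_0\,(1-1/m_0)^{1/(1-\alpha)}<0 .
$$

\begin{theorem}[Future contracting Einstein--Euler spacetimes with plane symmetry]\label{main}
There are constants $C_0,\gamma>0$ and a continuous increasing function $m_*:(0,\infty)\to(1,\infty)$, depending only on $k$, with $m_*(0+)=1$ and $m_*(W)\le C_0e^{C_0W}$, such that the following holds. Every plane-symmetric, future contracting data set with bounded variation (BV) has a BV entropy development on $[t_0,t_1)\times T^3$ such that either $t_1=0$ or $L(t)\to0$ as $t\to t_1$. This development has the following properties.
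\begin{description}
\item[(A)] For all $t\in[t_0,t_1)$ one has $W(t)\le C_0W_0\,(t_0/t)^\gamma$.
\item[(B)] One has $t_1<0$ if and only if $m(t)>m_*\big(W_0(t_0/t)^\gamma\big)$ for some $t\in[t_0,t_1)$. In particular,
$$
m_0>m_*(W_0)\quad\Longrightarrow\quad t_1<0 .
$$
If $m_0\le1$, then $t_1=0$. If $m_0>1$, then $t_1\ge\overline t(m_0)$, with equality only for homogeneous data.
\item[(C)] If $t_1<0$, then $L$ and $1/w$ are comparable to $t_1-t$, the speed $|v|$ stays away from $1$, and
$$
\inf_{S^1}\mu(t,\cdot)\ge c\,(t_1-t)^{-(1+k^2)/(1-k^2)}
$$
for some $c>0$. The scalar $R_{\alpha\beta}R^{\alpha\beta}$ and the mean curvature of the slices blow up uniformly.
\item[(D)] Given $\overline m>1$ and $K,\eps>0$, there is $\delta>0$ such that the conditions
$$
W_0\le K,\qquad\frac1{L_0}\int_{S^1}\Big(\big(\tfrac43|t_0|w-\overline m\big)^2+\vp^2\Big)b\,d\theta\,\Big|_{t=t_0}\le\delta
$$
imply $t_1<0$ and $|t_1-\overline t(\overline m)|\le\eps|t_0|$.
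\end{description}
\end{theorem}

The change of data $(b,w,\vp)\mapsto(b/\lambda,\lambda w,\vp)$ preserves the constraints and $W_0$, and multiplies $m_0$ by $\lambda$. Hence \emph{every} fluid profile, however large its jumps, reaches zero area for small $\lambda$ and ends at positive area for large $\lambda$. By (D), the homogeneous examples of \cite{GL15} are interior points of the set of collapsing plane-symmetric data. The threshold in (B) tends to the homogeneous one as $W_0\to0$, and it cannot be chosen independent of $W_0$ (Proposition~\ref{arc}).

Theorem~\ref{main} concerns the development that we construct, and we do not claim uniqueness. Our second result is independent of the construction and does not involve the total variation.

\begin{theorem}[Collapse of all entropy solutions]\label{all}
There are constants $E_*,C_*>0$ and $p,q>1$, depending only on $k$, with the following property. Consider plane-symmetric, future contracting BV data such that
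$$
E_0<E_*,\qquad m_0>2C_*\Lambda^{E_0},\qquad\text{where}\quad\Lambda:=L_0^{p-1}E_0^{-p}\int_{S^1}w^pe^{(q+1)|\vp|}\,b\,d\theta\,\Big|_{t=t_0}.
$$
Then every BV entropy solution on $[t_0,t_1)$ with these data satisfies $t_1-t_0\le C_*\Lambda^{E_0}|t_0|/m_0$. In particular, the area stays above $|t_0|/2$.
\end{theorem}

The main point is (A). The source terms in areal coordinates are of size $w$, which is not integrable in time when $t_1<0$. We show that, up to one harmless term, the self-gravitating system is \emph{exactly} the special relativistic Euler system on Misner space \cite{Misner}, the quotient of a Minkowski cone by a boost. The areal time becomes a stress function of the fluid, in the sense of Airy. On Misner space we use the functional of Nishida \cite{Nishida} and Smoller and Temple \cite{ST}, which is Lorentz invariant, in a version of Glimm's scheme \cite{Glimm} on a null lattice. Periodic flows in Minkowski space were treated in \cite{FP}, and fractional steps for the Einstein--Euler equations in \cite{GT,GL13}. Theorem~\ref{all} rests on an interaction functional in the spirit of Glimm and Bony \cite{Bony}. The statement for $m_0\le1$ is an elementary comparison, of the same kind as the bounds in \cite{GL13} and \cite[Section 8]{LL2}. We do not consider data with gravitational waves.

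\section{Plane-symmetric Einstein--Euler spacetimes}

\subsection{Formulation in areal coordinates}

The metric \eqref{metric} is the Gowdy metric of \cite[Section 2.1]{GL15} with $U=\frac12\log|t|$, $A=0$, $a=1/b$ and $e^{\nu-U}=\Omega$. Up to a linear change of the Killing fields, this is the case in which the wave energy $E_1$ of that paper vanishes. Set
$$
J:=(1+k^2)w\sinh\vp\cosh\vp,\qquad Q:=w(\sinh^2\vp+k^2\cosh^2\vp),\qquad\Omega=:|t|^{-1/4}e^{-y}.
$$
Then $\rho-Q=(1-k^2)w$ and $\mu=|t|^{-1/2}we^{2y}$. The map $(w,\vp)\mapsto\ub:=(\rho,J)$ is a diffeomorphism onto the cone $\{|J|<\rho\}$. The equations \eqref{EE} reduce to
\be\label{sys}
\del_t(b\rho)+\del_\theta J=\frac{\alpha\,bw}{|t|},\qquad\del_t(bJ)+\del_\theta Q=0,\qquad\del_tb=-(1-k^2)wb,
\ee
together with
\be\label{y}
dy=Q\,dt-bJ\,d\theta,\qquad\int_{S^1}bJ\,d\theta=0 .
\ee
See \cite[Section 2.1]{GL15} and \cite[Section 3.2]{GL13}. The second equation in \eqref{sys} propagates the integral constraint and makes the form in \eqref{y} closed. So $y$ is recovered from a solution of \eqref{sys}.

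A \emph{BV data set} consists of $\log b,\log w,\vp\in BV(S^1)$ with $\int bJ\,d\theta=0$. A \emph{BV solution} is a distributional solution with $\log b,\log w,\vp\in L^\infty_{\rm loc}(BV)\cap{\rm Lip}_{\rm loc}(L^1)$ on $[t_0,t_1)$, as in \cite{GL13}. It is an \emph{entropy solution} if
\be\label{particle}
\nabla_\alpha(\mu^{p_0}u^\alpha)\ge0,\qquad p_0:=1/(1+k^2).
\ee
We use the logarithmic time $s:=\log(t_0/t)$, so that $\del_s=|t|\del_t$. If the flux in \eqref{sys} is ignored and $b$ is frozen, the source term generates the flow $\del_s(\rho,J)=(\alpha w,0)$, that is,
\be\label{ode}
\del_s\log w=\alpha\,\frac{1+v^2}{1-k^2v^2},\qquad\del_s\vp=-\alpha\,\frac v{1-k^2v^2}.
\ee
Both right-hand sides are bounded and globally Lipschitz functions of $\vp$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $k$.

\subsection{Length and energy functionals}

Set $\Theta:=E^{-1}\int_{S^1}bw\,d\theta\in(0,1]$ and $n:=1/m$.

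\begin{lemma}\label{basic}
Every BV solution satisfies
\be\label{LE}
\frac{dL}{dt}=-(1-k^2)\Theta E,\qquad\frac{dE}{dt}=\frac{\alpha\Theta E}{|t|},\qquad\frac{dn}{ds}=(1-\alpha\Theta)\,n-(1-\alpha)\Theta .
\ee
In particular $E_0\le E\le E_0(t_0/t)^\alpha$. Moreover, every BV data set satisfies
\be\label{point}
|\vp|\le\frac W2,\qquad\Theta\ge\frac1{\cosh W},\qquad\TV(\log w)\le2W,\qquad e^{-2W}\frac EL\le w\le e^W\frac EL .
\ee
\end{lemma}

\begin{proof}
Integrating \eqref{sys} and using $1-\alpha=\frac34(1-k^2)$ gives \eqref{LE}. Since $\int bJ\,d\theta=0$, we have $\inf\vp\le0\le\sup\vp$, so $2|\vp|\le\TV(\vp)$. The bound on $\Theta$ follows from $\rho\le w\cosh2\vp$. Next, $\TV(y)\le E$ gives $\TV(\log w)\le2W$, so the oscillation of $\log w$ is at most $W$. Finally, the mean of $w$ for the measure $b\,d\theta/L$ is $\Theta E/L$.
\end{proof}

\subsection{Wave strengths}\label{waves}

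In the Minkowski plane with coordinates $(X^0,X^1)$, consider a fluid with density $\mu$ and rapidity $\phi$. Its stress tensor $(T^{00},T^{01},T^{11})$ is given by the formulas for $(\rho,J,Q)$ with $(\mu,\phi)$ in place of $(w,\vp)$. We set
$$
X^\pm:=X^0\pm X^1,\qquad\sigma:=\frac k{1+k^2}<\frac12,\qquad z:=(\sigma\log\mu,\phi).
$$
We recall the following facts about the equations $\del_aT^{ab}=0$ from \cite{ST}. The Hugoniot locus of a state $(\mu_1,\phi_1)$ consists of two curves parametrized by $\mu_2>0$. On them,
\be\label{RH}
\sinh|\phi_2-\phi_1|=\sigma\,\frac{|\mu_2-\mu_1|}{\sqrt{\mu_1\mu_2}},\qquad\big(\text{speed relative to the first state}\big)^2=k^2\,\frac{\mu_2+k^2\mu_1}{\mu_1+k^2\mu_2}.
\ee
The speed is therefore strictly monotone along each curve. Every Riemann problem is solved by a $1$-wave and a $2$-wave, both slower than light. From left to right, $z$ changes across these waves by $(\eps_1,-h(\eps_1))$ and $(-\eps_2,-h(\eps_2))$ respectively. Here
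$$
h(\eps)=\eps\quad(\eps\le0,\text{ rarefactions}),\qquad\sinh h(\eps)=2\sigma\sinh\frac\eps{2\sigma}\quad(\eps\ge0,\text{ shocks}).
$$
The function $h$ is convex and $1\le h'\le1/(2\sigma)$.

The total strength $\Sigma(\zeta):=|\eps_1|+|\eps_2|$ depends only on the difference $\zeta=z_{\rm right}-z_{\rm left}$. It is additive along a Riemann solution: if $z',z''$ are values of that solution, taken from left to right, then
\be\label{add}
\Sigma(z'-z_{\rm left})+\Sigma(z''-z')+\Sigma(z_{\rm right}-z'')=\Sigma(z_{\rm right}-z_{\rm left}).
\ee
The next lemma is the interaction estimate of \cite{Nishida,ST}. We write $|\zeta|=\max(|\zeta_1|,|\zeta_2|)$.

\begin{lemma}\label{tri}
One has $\Sigma(\zeta+\zeta')\le\Sigma(\zeta)+\Sigma(\zeta')$ and $2\sigma|\zeta|\le\Sigma(\zeta)\le|\zeta|$.
\end{lemma}

\begin{proof}
We have $\zeta_1=\eps_1-\eps_2$, $-\zeta_2=h(\eps_1)+h(\eps_2)$ and $\Sigma(\zeta)=\max(|\zeta_1|,|\eps_1+\eps_2|)$. Since $h$ is increasing, $\Sigma(\zeta)\le r$ holds if and only if
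$$
|\zeta_1|\le r\qquad\text{and}\qquad-r\le-\zeta_2\le h\Big(\frac{r+\zeta_1}2\Big)+h\Big(\frac{r-\zeta_1}2\Big).
$$
This set of pairs $(\zeta,r)$ is closed under addition, because $h$ is superadditive on $[0,\infty)$. The other two bounds follow from $1\le h'\le1/(2\sigma)$.
\end{proof}

Let $z:\mathbb R\to\mathbb R^2$ be right-continuous, locally BV, and such that $z(\theta+1)-z(\theta)$ is constant. We define
$$
V[z]:=\sup\Big\{\sum_j\Sigma\big(z(\theta_{j+1})-z(\theta_j)\big)\ :\ \theta_0<\dots<\theta_l=\theta_0+1\Big\}.
$$
The supremum is unchanged if the points are restricted to a set of full measure. Hence $V$ is lower semicontinuous under almost everywhere convergence. By Lemma~\ref{tri}, $V[z+z']\le V[z]+\TV(z')$, where $\TV$ is taken over one period.

To a BV data set we associate the functions
\be\label{z}
y:=-\int_0^\theta bJ\,d\theta,\qquad\chi:=-\int_0^\theta b\rho\,d\theta,\qquad z:=\big(\sigma\log(we^{2y}),\ \vp+\chi\big),
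\ee
and the number $V:=V[z]$, which does not depend on the constants of integration. Since $z(\theta+1)=z(\theta)-(0,E)$, Lemma~\ref{tri} gives $E\le\TV(\vp+\chi)\le V/(2\sigma)$. As $\TV(\chi)=E$, we obtain
\be\label{VW}
V\le W\le CV .
\ee

\subsection{Entropy inequalities}

Entropies of exponential type are a known feature of isothermal flows; see \cite{HW} and, for the relativistic theory, \cite{LY}. We use the following ones. For $|\beta|<k$, set
$$
p=\frac{k^2(1-\beta^2)}{(1+k^2)(k^2-\beta^2)},\qquad q=\frac{(1-k^2)\beta}{k^2-\beta^2},
$$
$$
\eta_\beta:=w^pe^{q\vp}(\cosh\vp+\beta\sinh\vp),\qquad F_\beta:=w^pe^{q\vp}(\sinh\vp+\beta\cosh\vp).
$$
For $\beta=0$ this is the particle current, with $p=p_0$. For $\beta=\pm k^2$ one finds $(\rho\pm J,\ J\pm Q)$. For $k^2<\beta<k$ one has
\be\label{pq}
p>1,\qquad q>1,\qquad2p<q+1 ,
\ee
the last inequality being equivalent to $(1-\beta)(\beta-k^2)>0$.

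\begin{lemma}\label{entropy}
For a BV solution, \eqref{particle} holds if and only if the measure $\del_t(b\eta_0)+\del_\theta F_0$ has a non-negative singular part. In that case, for $(\eta,F)=-(\eta_0,F_0)$ and for $(\eta,F)=(\eta_\beta,F_\beta)$ with $k^2<|\beta|<k$, one has
\be\label{ent}
\del_t(b\eta)+\del_\theta F\le b_t\,\eta+b\,\nabla_\ub\eta\cdot\gb,\qquad\gb(t,\ub):=(1-k^2)w\,\ub+\big(\alpha w/|t|,0\big).
\ee
Moreover, $-\eta_0$ has positive definite Hessian in $\ub$.
\end{lemma}

\begin{proof}
In the Minkowski plane, at a point where $\phi=0$, the Euler equations read
$$
\del_0\log\mu+(1+k^2)\del_1\phi=0,\qquad(1+k^2)\del_0\phi+k^2\del_1\log\mu=0 .
$$
The identities $1+\beta q=(1+k^2)p$ and $k^2(q+\beta)=(1+k^2)\beta p$ show that $\del_0\eta_\beta+\del_1F_\beta=0$ at this point. A boost multiplies the vector $(\eta_\beta,F_\beta)$ by a constant, so it is an entropy pair.

By the chain rule for BV functions \cite[Theorem 3.96]{AFP}, equality holds in \eqref{ent} away from the jump set. For the same reason the measure in \eqref{particle} is concentrated on the jump set. There it is a positive multiple of $\del_t(b\eta_0)+\del_\theta F_0$, which proves the first claim. Let $(N_t,N_\theta)$ be the normal to the jump set. Since $b_t$ is a bounded function, $[b]N_t=0$. The jump relations and the entropy productions are therefore those of the Minkowski plane, with conormal $(bN_t,N_\theta)$.

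To compare the productions, use $X^+$ as the time variable. The conserved densities are then $\mathbf U=\big((1+k^2)\mu e^{2\phi},(1-k^2)\mu\big)$. The entropy density $\eta_\beta+F_\beta$ is a positive multiple of $\mathbf U_1^{r_1}\mathbf U_2^{r_2}$, where $r_1=(q+1)/2$ and $r_1+r_2=p$. It is strictly concave for $\beta=0$, since then $r_1,r_2>0$ and $p<1$. It is strictly convex for $k^2<\beta<k$, since then $r_1>1$, $r_2<0$ and $p>1$. Along a Hugoniot curve issuing from $\mathbf U_0$, with speed $\lambda$, every entropy pair $(\mathsf e,\mathsf f)$ satisfies Lax's identity \cite{Lax}
$$
\big([\mathsf f]-\lambda[\mathsf e]\big)'=\lambda'\,\big(\mathsf e(\mathbf U_0)-\mathsf e(\mathbf U)-\nabla\mathsf e(\mathbf U)\cdot(\mathbf U_0-\mathbf U)\big).
$$
As $\lambda$ is strictly monotone, the productions of $\eta_0$ and $\eta_\beta$ across a jump have opposite signs. The same identity shows that the shocks of Section~\ref{waves} have positive particle production. Negative values of $\beta$ follow by reflection.

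Finally, $\nabla_\ub\eta_0=p_0w^{p_0-1}(\cosh\vp,-\sinh\vp)$. With $\ell=\log w$, the Hessian of $-\eta_0$ is the positive definite form
$$
p_0w^{p_0}\Big(\frac{k^2}{1+k^2}\cosh\vp\;d\ell^2+2k^2\sinh\vp\;d\ell\,d\vp+(1+k^2)\cosh\vp\;d\vp^2\Big).\qedhere
$$
\end{proof}

\section{A uniform bound on the total variation}

\begin{proposition}\label{exist}
There is $\gamma=\gamma(k)>0$ such that every BV data set at $t_0<0$ generates a BV entropy solution on an interval $[t_0,t_1)$, with
\be\label{Vbound}
V(t)\le V(t_0)\,(t_0/t)^\gamma,\qquad t\in[t_0,t_1),
\ee
and such that either $t_1=0$ or $L(t)\to0$ as $t\to t_1$.
\end{proposition}

In view of \eqref{VW}, this gives the existence statement and part (A) of Theorem~\ref{main}. The proof relies on two lemmas. The first constructs flows on Misner space, and the second converts them into solutions of \eqref{sys} without its source term.

\subsection{Flows on Misner space}

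Let $\Ccal:=\{X^+<0,\ X^-<0\}$. Fix $E>0$ and let $B(X^+,X^-):=(e^{-E}X^+,e^EX^-)$. Let $\Gamma:\theta\mapsto X(\theta)$ be a curve in $\Ccal$ with $X(\theta+1)=BX(\theta)$, along which $\pm dX^\pm/d\theta$ are locally bounded above and below by positive constants. Denote by $\Ccal^+$ the part of $\Ccal$ to the future of $\Gamma$. A \emph{chain} is a sequence of points $R_0,\dots,R_l=BR_0$ along which $X^+$ strictly increases and $X^-$ strictly decreases.

\begin{lemma}\label{misner}
Let $z_0$ be locally BV data on $\Gamma$ with $z_0(\theta+1)=z_0(\theta)-(0,E)$. Then $\del_aT^{ab}=0$ has a weak solution $z$ on $\Ccal^+$ with data $z_0$, which is bounded on compact subsets of $\Ccal^+\cup\Gamma$ and satisfies $\del_a(\mu^{p_0}u^a)\ge0$ and $z\circ B=z-(0,E)$. Moreover, there is a set of full measure in $\Ccal^+$ such that every chain in this set satisfies
\be\label{chain}
\sum_j\Sigma\big(z(R_{j+1})-z(R_j)\big)\le V[z_0].
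\ee
\end{lemma}

\begin{proof}
\emph{The scheme.} Let $N$ be a power of $2$ and $X_j^\pm:=X^\pm(j/N)$. For $i\le j$, consider the vertices $P_{ij}=(X_j^+,X_i^-)$ and the cells $C_{ij}=[X_j^+,X_{j+1}^+]\times[X_{i+1}^-,X_i^-]$. The cells cover $\Ccal^+$, and $B$ shifts both indices by $N$. We call $j-i$ the generation of $C_{ij}$.

We define a function $z^N$ in the cells, and a constant state on each upper edge. In $C_{jj}$ and on its two upper edges we take the value $z_0(j/N)$. If $i<j$, the two lower edges of $C_{ij}$ are upper edges of cells of the previous generation. In $C_{ij}$, let $z^N$ be the Riemann solution centered at the bottom vertex, with the states of these two edges as data. The waves are slower than light, so $z^N$ takes these states on the lower edges. On each upper edge, choose a point at random, uniformly in an affine parameter, and assign to the edge the value of $z^N$ at that point. The choices are independent, except that they are the same on edges related by a power of $B$. Thus $z^N\circ B=z^N-(0,E)$.

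\emph{The variation.} A \emph{zigzag} is a path through the vertices in which each step increases $i$ or $j$ by one. We consider the sum of $\Sigma$ over the differences between the states of its consecutive edges. Replacing the two lower edges of a cell by its two upper edges does not increase this sum. Indeed, by \eqref{add} we can insert the two new states between the two old ones at no cost, and by Lemma~\ref{tri} we can then delete the old ones.

The lowest zigzag consists of the upper edges of the cells $C_{jj}$, and its sum over one period is at most $V[z_0]$. Every $B$-invariant zigzag is obtained from it by finitely many replacements per period. Hence
\be\label{zig}
\text{the sum over one period of any $B$-invariant zigzag is at most }V[z_0].
\ee

Fix a compact set $\mathcal K\subset\Ccal^+\cup\Gamma$. In the rest of the proof, constants may depend on $\mathcal K$ and on the data, but not on $N$ or on the random choices. The cells meeting $\mathcal K$ have indices $O(N)$ and sides $O(1/N)$. Each of their upper edges lies on a zigzag which differs from the lowest one only over a bounded number of periods. Applying the replacement argument to this finite portion shows that $z^N$ is uniformly bounded on $\mathcal K$.

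Let $\Sigma_{ij}$ be the strength of the Riemann problem in $C_{ij}$. By \eqref{zig}, the sum of the $\Sigma_{ij}$ over the cells of one generation meeting $\mathcal K$ is $O(1)$. The variation of $z^N$ inside $C_{ij}$ and across its upper edges is $O(\Sigma_{ij}/N)$. There are $O(N)$ generations, so $z^N$ is bounded in $BV$ on $\mathcal K$.

\emph{Consistency.} Let $\mathcal F(z)$ be one of the currents $T^{a0}$, $T^{a1}$, $\mu^{p_0}u^a$, and let $\psi$ be a $C^1$ test function supported in $\mathcal K$. Inside the cells, $z^N$ is an exact entropy solution. Apart from the data on $\Gamma$, which converge to $z_0$, the error in the weak formulation is
$$
\sum_e\int_e\psi\,\big(\mathcal F(z^N_{\rm below})-\mathcal F(z_e)\big)\cdot\nu_e .
$$
Here $e$ runs over the upper edges, $z_e$ is the state of $e$, and $\nu_e$ is its constant conormal. The error is $O(\|\psi\|_\infty)$. Freezing $\psi$ at the midpoint of each edge changes it by $O(1/N)$. After this, the contribution of each generation is $O(1/N)$ and has mean zero conditionally on the earlier generations. The sum therefore has second moment $O(1/N)$. By the Borel--Cantelli lemma, the error tends to zero almost surely for a countable dense family of test functions, and hence for all of them. We fix such a realization and extract a subsequence converging almost everywhere. Its limit $z$ is the required solution.

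\emph{Chains.} Take a chain of points of convergence which lie on no lattice line. For large $N$ they belong to cells of positive generation, with both indices strictly increasing. The lower edges of these cells lie on a single $B$-invariant zigzag. Insert each value $z^N(R_j)$ between the states of the two lower edges of its cell, and delete all edge states. By \eqref{add}, Lemma~\ref{tri} and \eqref{zig}, $z^N$ satisfies \eqref{chain}, and so does $z$.
\end{proof}

\subsection{The areal time as a stress function}

We call \emph{reduced system} the system \eqref{sys} with the term $\alpha bw/|t|$ removed.

\begin{lemma}\label{reduced}
Consider a BV data set at a time $t_*$, with length $L_*$ and energy $E$. The reduced system has a BV solution on $[t_*,t_*+L_*/E)$, with constant energy, which satisfies $V(t)\le V(t_*)$ and
\be\label{redent}
\del_t(b\eta_0)+\del_\theta F_0\ge-Cw\,b\eta_0 .
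\ee
\end{lemma}

\begin{proof}
\emph{Embedding the data.} Let $y,\chi,z$ be given by \eqref{z}. Define $\Gamma$ by
\be\label{embed}
X^+(\theta):=-\int_\theta^\infty e^{-y+\chi}\,b\,d\theta',\qquad X^-(\theta):=-\int_{-\infty}^\theta e^{-y-\chi}\,b\,d\theta' .
\ee
Since $y$ is periodic and $\chi(\theta+1)=\chi(\theta)-E$, the integrals converge and $X(\theta+1)=BX(\theta)$. In the coordinates $(X^0,X^1)$, put $e_0:=(\cosh\chi,\sinh\chi)$ and $e_1:=(\sinh\chi,\cosh\chi)$. Then $dX/d\theta=e^{-y}b\,e_1$. We apply Lemma~\ref{misner} with the data $z$, that is, with density $we^{2y}$ and rapidity $\vp+\chi$. In this proof $\mu$ and $T^{ab}$ refer to the resulting flow on $\Ccal^+$.

\emph{The stress function.} The Euler equations say that the right-hand sides of
\be\label{xi}
d\xi^0=T^{11}dX^0-T^{01}dX^1,\qquad d\xi^1=T^{01}dX^0-T^{00}dX^1
\ee
are closed. These formulas are Lorentz covariant, since they read $d\xi^a=(T^c{}_c\,\delta^a_b-T^a{}_b)\,dX^b$. On $\Gamma$, the vector $e^ye_0$ has the tangential derivative prescribed by \eqref{xi}, because $y_\theta=-bJ$ and $\chi_\theta=-b\rho$. Thus \eqref{xi} defines a locally Lipschitz vector field $\xi$ on $\Ccal^+\cup\Gamma$ equal to $e^ye_0$ on $\Gamma$. The form $\xi^0dX^0-\xi^1dX^1$ is closed by \eqref{xi}, and its pull-back to $\Gamma$ vanishes. We define the function $t$ by
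$$
dt=\xi^0dX^0-\xi^1dX^1,\qquad t|_\Gamma=t_* .
$$
The field $\xi$ and the function $t$ are invariant under $B$, since they are so on $\Gamma$.

We have $T^{00}\pm2T^{01}+T^{11}>0$. Hence $\xi^0+\xi^1$ increases along left-moving null lines, and $\xi^0-\xi^1$ increases along right-moving ones. So $\xi$ is future timelike everywhere, and we extend $y$ and $\chi$ by writing $\xi=e^ye_0$.

\emph{The change of coordinates.} Let $\Phi(t,\theta)$ be the flow of the locally Lipschitz field $e^{-y}e_0$, with $\Phi(t_*,\theta)=X(\theta)$. The notation is consistent because $dt(e^{-y}e_0)=1$. By periodicity, $\Phi$ is defined on a maximal slab $[t_*,t^\sharp)\times\mathbb R$ with $t^\sharp>t_*$. It is locally bi-Lipschitz, since the field is transverse to $\Gamma$. As $\del_\theta\Phi$ is annihilated by $dt$, there is a function $b$ such that
\be\label{dPhi}
d\Phi=e^{-y}(e_0\,dt+e_1\,b\,d\theta).
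\ee
Set $w:=\mu e^{-2y}$ and $\vp:=\phi-\chi$. These functions and $b$ are periodic in $\theta$. We insert \eqref{dPhi} and $d\xi=e^y(e_0\,dy+e_1\,d\chi)$ in \eqref{xi}, written in the frame $(e_0,e_1)$, and find
\be\label{ychi}
dy=Q\,dt-bJ\,d\theta,\qquad d\chi=J\,dt-b\rho\,d\theta .
\ee
The closedness of these two forms gives the first two equations of the reduced system. By \eqref{dPhi}, the form $e^{-y+\chi}(dt+b\,d\theta)=d\Phi^+$ is closed as well. With \eqref{ychi}, this gives
$$
b_t+b(J-Q)=bJ-b\rho,\qquad\text{that is,}\qquad b_t=-(1-k^2)wb .
$$
The data are attained, since $y$, $\chi$ and $\Phi$ are continuous up to $t=t_*$. In particular $b>0$. The invariance under $B$ gives $\int bJ\,d\theta=0$ and $\int b\rho\,d\theta=E$.

The particle inequality becomes
$$
\del_t\big(e^{(2p_0-1)y}b\eta_0\big)+\del_\theta\big(e^{(2p_0-1)y}F_0\big)\ge0 .
$$
This implies \eqref{redent}, by \eqref{ychi} and the identity $Q\eta_0-JF_0=k^2w\eta_0$.

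\emph{Bounds and continuation.} By \eqref{ychi}, the function \eqref{z} at time $t$ is, up to a constant, the restriction of the flat solution to the curve $\Phi(t,\cdot)$. This curve is spacelike, so \eqref{chain} gives $V(t)\le V(t_*)$ for almost every $t$. Also $L(t)\ge L_*-E(t-t_*)$. Fix $t'<t_*+L_*/E$. By \eqref{VW} and \eqref{point}, $\log w$ and $\vp$ are uniformly bounded in $L^\infty\cap BV$ for almost every $t<\min(t',t^\sharp)$. The same is then true of $\log b$. The equations give Lipschitz continuity in time with values in $L^1$, and the bound on $V$ extends to every $t$ by lower semicontinuity.

Suppose that $t^\sharp<t_*+L_*/E$. Then $y$, $\chi$ and $\log b$ are bounded on $[t_*,t^\sharp)\times[0,1]$. By \eqref{dPhi} and the invariance under $B$, the formula \eqref{embed} holds for each curve $\Phi(t,\cdot)$. So $\Phi([t_*,t^\sharp)\times[0,1])$ is relatively compact in $\Ccal$, and the flow extends beyond $t^\sharp$. This is a contradiction.
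\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
We first estimate the effect of the flow \eqref{ode} on a data set, with $b$ fixed. This flow preserves $bJ$, hence also $y$ and the constraint. It satisfies $0\le\del_sE\le\alpha E$ and $\del_s\chi_\theta=-\alpha bw$. Since the right-hand sides of \eqref{ode} are Lipschitz in $\vp$,
$$
\TV(\del_sz)\le C\,\TV(\vp)+\alpha E\le\gamma V
$$
for some $\gamma=\gamma(k)$, by \eqref{VW}. Therefore $V(s)\le V(0)+\gamma\int_0^sV$, and $V(s)\le e^{\gamma s}V(0)$.

Now consider data at a time $t_*<0$, and set
$$
\tau_*:=\min\Big(\frac{|t_*|}2,\ \frac{L(t_*)}{4E(t_*)}\Big),\qquad\Delta:=\frac{\tau_*}N,\qquad t^{(j)}:=t_*+j\Delta,\qquad N\ge2 .
$$
On $[t^{(j)},t^{(j+1)})$ we use Lemma~\ref{reduced}. At $t^{(j+1)}$ we apply \eqref{ode} for the duration $\log(t^{(j)}/t^{(j+1)})$. By induction, up to the time $t_*+\tau_*$,
$$
E\le2E(t_*),\qquad L\ge\tfrac12L(t_*),\qquad V(t)\le V(t_*)(t_*/t)^\gamma .
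$$
In particular $L/E\ge\tau_*>\Delta$, so each step is well defined.

By \eqref{point}, the functions $\log w$ and $\vp$ are bounded in $L^\infty\cap BV$ uniformly in $N$ and $t$, and so is $\log b$. Their $L^1$ increments between times $t$ and $t'$ are $O(|t-t'|+\Delta)$. By Helly's theorem, a subsequence converges in $L^1(S^1)$ for every $t$. The jump of $b\rho$ at $t^{(j)}$ is $\alpha bw\Delta/|t^{(j)}|+O(\Delta^2)$, while $b$ and $bJ$ do not jump. Hence the limit is a BV solution of \eqref{sys} on $[t_*,t_*+\tau_*]$. It inherits the bound on $V$.

The jumps of $b\eta_0$ at the times $t^{(j)}$ are $O(\Delta)$. With \eqref{redent}, this shows that $\del_t(b\eta_0)+\del_\theta F_0$ is bounded below by a constant in the limit. By Lemma~\ref{entropy}, the limit is an entropy solution.

We start at $t_0$ and iterate this construction, which gives \eqref{Vbound}. The starting times converge to some $t_1\le0$. If $t_1<0$, then $L/E\to0$ along them. Since $E$ is bounded and $L$ is monotone, $L(t)\to0$.
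\end{proof}

\section{The areal foliation of future contracting spacetimes}

\subsection{The final value of the area}

We now consider the solution given by Proposition~\ref{exist}. If $t_1<0$, then $n\to0$ as $t\to t_1$, since $E\ge E_0$.

\begin{proof}[Proof of Theorem~\ref{main} (B)]
Let $C_1$ be the constant in \eqref{VW}. For $W>0$, define
$$
\vartheta_W(s):=\frac1{\cosh(C_1We^{\gamma s})},\qquad I_W(s):=\int_0^s(1-\alpha\vartheta_W)\,ds',\qquad\frac1{m_*(W)}:=(1-\alpha)\int_0^\infty\vartheta_We^{-I_W}ds .
$$
The function $m_*$ is continuous and increasing, and $m_*(0+)=1$ by dominated convergence. Restricting the integral to $[0,1]$ gives $m_*(W)\le C_0e^{C_0W}$ for a suitable $C_0\ge C_1$.

By \eqref{Vbound}, \eqref{VW} and \eqref{point}, we have $\Theta\ge\vartheta_{W_0}(s)$. The right-hand side of the equation for $n$ in \eqref{LE} is decreasing in $\Theta$. Therefore
$$
0<n(s)\,e^{-I_{W_0}(s)}\le\frac1{m_0}-(1-\alpha)\int_0^s\vartheta_{W_0}e^{-I_{W_0}}ds' .
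$$
If $m_0>m_*(W_0)$, this bounds $s$, so $t_1<0$. The same argument applies from any later time $t$, with $W_0(t_0/t)^\gamma$ in place of $W_0$. Conversely, if $t_1<0$, then $m(t)\to\infty$ while $W_0(t_0/t)^\gamma$ stays bounded. This proves the equivalence.

For the lower bounds, we rewrite \eqref{LE} as
$$
\frac{dn}{ds}=(1-\alpha)(n-1)+(1-\Theta)(\alpha n+1-\alpha).
$$
The last term is non-negative, so
\be\label{nlow}
n(s)\ge1-(1-1/m_0)\,e^{(1-\alpha)s}.
\ee
Thus $t_1=0$ if $m_0\le1$, and $t_1\ge\overline t(m_0)$ if $m_0>1$. If $t_1=\overline t(m_0)$, both sides of \eqref{nlow} tend to zero at that time, which forces $\Theta\equiv1$. Then $\vp\equiv0$, and \eqref{sys} gives $\del_\theta w=0$. After a reparametrization of $\theta$, the data are homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (C)]
In this proof, constants depend on the solution. Since $t_1<0$, the functional $W$ is bounded. By Lemma~\ref{basic}, $\vp$ is bounded and $-dL/dt$ lies between two positive constants. Hence $L$ is comparable to $t_1-t$, and so is $1/w$ by \eqref{point}.

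Next, $y_t=Q\ge k^2w=-\frac{k^2}{1-k^2}\del_t\log b$. At each time there are points where $b\le L$, and the oscillation of $y$ is at most $E$. Therefore
$$
e^{y}\ge c\,(t_1-t)^{-k^2/(1-k^2)}\qquad\text{on }S^1 .
$$
The bound on $\mu=|t|^{-1/2}we^{2y}$ follows, and $\Omega\to0$ uniformly. Finally, $R_{\alpha\beta}R^{\alpha\beta}=(1+3k^4)\mu^2$, and the mean curvature of the slices is
$$
\Omega^{-1}\del_t\log(|t|\Omega b)=-\Omega^{-1}\Big(\rho+\frac3{4|t|}\Big).\qedhere
$$
\end{proof}

The mean density alone does not decide the outcome, as the following local criterion shows.

\begin{proposition}\label{arc}
Suppose that some arc of the initial circle has conformal length $L_I$ and energy $E_I$ with $L_I>|t_0|(2+\frac43E_I)$. Then $t_1=0$. In particular, there are data with arbitrarily large $m_0$ and $t_1=0$.
\end{proposition}

\begin{proof}
Let the endpoints of the arc move inward along the null curves $dt/d\theta=\pm b$. Since $|J|\le\rho$, no energy enters the arc, so its energy is at most $E_I(t_0/t)^\alpha$. Its conformal length decreases at a rate at most $2+(1-k^2)E_I(t_0/t)^\alpha$. The integral of this rate over $[t_0,0]$ is $|t_0|(2+\frac43E_I)$. So $L$ is bounded away from zero and $t_1=0$.

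For an example, take $\vp=0$ and $b=20|t_0|$. Let $\frac43|t_0|w$ equal $\frac12$ on one half of the circle, and an arbitrarily large constant on the other half.
\end{proof}

\subsection{Stability of the homogeneous collapse}

\begin{proof}[Proof of Theorem~\ref{main} (D)]
We use the relative entropy method of Dafermos and DiPerna; see \cite{Dafermos}. By the scaling $(t,b,w)\mapsto(\lambda t,\lambda b,w/\lambda)$, we may assume $t_0=-1$. Set
$$
\overline n(s):=1-(1-1/\overline m)\,e^{(1-\alpha)s},\qquad\overline\ub:=\Big(\frac3{4|t|\overline n},\,0\Big),
$$
and let $\overline s$ be the zero of $\overline n$. Then $\del_t\overline\ub=\gb(t,\overline\ub)$ for $s<\overline s$. By (A) and \eqref{point}, there is $\vartheta>0$, depending only on $k,K,\overline m$, such that $\Theta\ge\vartheta$ for $s\le\overline s+1$. We may assume $\eps<1$. Fix $s'\in(0,\overline s)$ with
$$
\overline s-s'\le\eps,\qquad\overline n(s')\le\tfrac14(1-\alpha)\vartheta\,\eps .
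$$
Constants may now depend on $k,K,\overline m,s'$.

Since $|\vp|\le K/2$ initially, $m_0\to\overline m$ as $\delta\to0$, uniformly in the data. For small $\delta$, \eqref{nlow} shows that the solution exists on $[0,s']$, with $n\ge c$ there. Also $n\le e^s/m_0$ by \eqref{LE}. It follows from (A) and \eqref{point} that $\ub$ and $\overline\ub$ stay in a fixed compact subset of $\{|J|<\rho\}$. Moreover $L=\frac43|t|En\ge cL_0$.

Let $\eta=-\eta_0$ and $H:=\eta(\ub)-\eta(\overline\ub)-\nabla\eta(\overline\ub)\cdot(\ub-\overline\ub)$. By Lemma~\ref{entropy}, $H$ is comparable to $|\ub-\overline\ub|^2$. Since $\overline\ub$ is independent of $\theta$ and $b_t\le0$, \eqref{sys} and \eqref{ent} give
$$
\frac d{dt}\int bH\,d\theta\le\int b\Big(\big(\nabla\eta(\ub)-\nabla\eta(\overline\ub)\big)\cdot\gb(t,\ub)-\nabla^2\eta(\overline\ub)\big(\gb(t,\overline\ub),\ub-\overline\ub\big)\Big)d\theta\le C\int bH\,d\theta .
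$$
Hence $L^{-1}\int b\,|\ub-\overline\ub|^2d\theta\le C\delta$ at $s'$. For small $\delta$, this implies $n(s')\le2\overline n(s')$.

From $s'$ on, and as long as $s\le\overline s+1$, we then have
$$
\frac{dn}{ds}\le n-(1-\alpha)\vartheta\le-\tfrac12(1-\alpha)\vartheta .
$$
Since $n$ is positive, the solution ends at some $s_1\in[s',s'+\eps]$. Thus $t_1<0$ and $|t_1-\overline t(\overline m)|\le|s_1-\overline s|\le\eps$.
\end{proof}

\subsection{An upper bound on the length for all entropy solutions}

We now consider an arbitrary BV entropy solution. Fix $\beta:=(k+k^2)/2$, let $p,q$ be the corresponding exponents, and write
$$
(\eta_\pm,F_\pm):=(\eta_{\pm\beta},F_{\pm\beta}),\qquad\eta:=\eta_++\eta_- .
$$
We have $|F_\pm|\le\eta_\pm$. By \eqref{pq} and $\rho\le we^{2|\vp|}$,
\be\label{etab}
\tfrac12\rho^p\le w^p\cosh\big((q+1)\vp\big)\le\eta\le2w^p\cosh\big((q+1)\vp\big).
\ee
Jensen's inequality gives $\int b\eta\,d\theta\ge\frac12L^{1-p}E^p$ and $\Lambda\ge1$. The entropies $\eta_\pm$ are homogeneous of degree $p$ in $\ub$, so \eqref{ent} and \eqref{ode} yield
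\be\label{entpm}
\del_t(b\eta_\pm)+\del_\theta F_\pm\le(p-1)(1-k^2)\,w\,b\eta_\pm+\frac C{|t|}\,b\eta_\pm .
\ee
We will absorb the first term on the right by means of weights.

\begin{proposition}\label{lyap}
There is a locally Lipschitz function $S(t)$, with $\frac12\int b\eta\,d\theta\le S\le\frac32\int b\eta\,d\theta$, and a constant $E_*=E_*(k)\in(0,\frac12]$ such that, as long as $E\le2E_*$,
\be\label{S}
\frac d{dt}\log S\le-\frac cL+\frac{C\Theta}L+\frac C{|t|}.
\ee
\end{proposition}

The weights are built from the periodic functions $Y_\pm$ defined by
$$
\del_\theta Y_\pm=b\Big(\frac{\rho\pm J}E-\frac1L\Big),\qquad\int_{S^1}bY_\pm\,d\theta=0 .
$$
They exist because $\int bJ\,d\theta=0$, and $|Y_\pm|\le1$ because $\rho\pm J>0$.

\begin{lemma}\label{Y}
The functions $Y_\pm$ are locally Lipschitz and, as long as $E\le1$,
$$
\Big|\del_tY_\pm+\frac{J\pm Q}E\mp\frac1L\Big|\le\frac2{|t|}+\frac{4\Theta}L .
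$$
\end{lemma}

\begin{proof}
By \eqref{sys},
$$
\del_\theta\Big(\del_tY_\pm+\frac{J\pm Q}E\Big)=\frac{\alpha bw}{|t|E}-\frac{E'}{E^2}\,b(\rho\pm J)-\frac{b_t}L+\frac{L'}{L^2}\,b .
$$
The $L^1$ norm of the right-hand side is at most $2/|t|+2|L'|/L$. For the measure $b\,d\theta/L$, the mean of $\del_tY_\pm$ is $-L^{-1}\int b_tY_\pm\,d\theta$, of size at most $|L'|/L$. The mean of $(J\pm Q)/E$ is $\pm(1-(1-k^2)\Theta)/L$. We conclude using $|L'|\le\Theta E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lyap}]
Set $\kappa:=\frac12(\beta-k^2)/(\beta+k^2)$ and
$$
\omega_+:=1-\tfrac14(Y_+-\kappa Y_-),\qquad\omega_-:=1+\tfrac14(Y_--\kappa Y_+),\qquad S:=\int_{S^1}b\,(\omega_+\eta_++\omega_-\eta_-)\,d\theta .
$$
Then $\frac12\le\omega_\pm\le\frac32$. For signs $i,j\in\{+,-\}$, we have
$$
\rho+jJ=we^{j\vp}(\cosh\vp+jk^2\sinh\vp),\qquad J+jQ=we^{j\vp}(\sinh\vp+jk^2\cosh\vp).
$$
Hence $F_i(\rho+jJ)-\eta_i(J+jQ)=(i\beta-jk^2)w^{p+1}e^{(iq+j)\vp}$. Writing $\mathcal R:=1/|t|+\Theta/L$, we deduce from Lemma~\ref{Y} that
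$$
b\eta_i\,\del_tY_j+F_i\,\del_\theta Y_j=\frac bE(i\beta-jk^2)\,w^{p+1}e^{(iq+j)\vp}+\frac bL(j\eta_i-F_i)+O(\mathcal R)\,b\eta_i .
$$
We add the four contributions and use $(\eta_\pm\mp F_\pm)+\kappa(\eta_\pm\pm F_\pm)\ge2\kappa\eta_\pm$ to obtain
\begin{align*}
\sum_\pm\big(b\eta_\pm\del_t\omega_\pm+F_\pm\del_\theta\omega_\pm\big)
&\le-\frac{\beta-k^2}{4E}\,bw^{p+1}\Big(2\cosh\big((q+1)\vp\big)-\cosh\big((q-1)\vp\big)\Big)-\frac\kappa{2L}\,b\eta+C\mathcal R\,b\eta\\
&\le-\frac{\beta-k^2}{8E}\,w\,b\eta-\frac\kappa{2L}\,b\eta+C\mathcal R\,b\eta ,
\end{align*}
by \eqref{etab}. Testing \eqref{entpm} with $\omega_\pm$ therefore gives
$$
\frac{dS}{dt}\le\Big(\frac32(p-1)(1-k^2)-\frac{\beta-k^2}{8E}\Big)\int w\,b\eta\,d\theta-\frac\kappa{3L}\,S+C\mathcal R\,S .
$$
The first term is non-positive for $E\le2E_*$ if we choose
$$
E_*:=\frac12\min\Big(1,\ \frac{\beta-k^2}{12(p-1)(1-k^2)}\Big).\qedhere
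$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
For $t<\min(t_1,t_0/2)$ we have $E_0\le E\le2E_0<2E_*$, so \eqref{S} applies. By \eqref{LE},
$$
\frac\Theta L\le-\frac1{(1-k^2)E_0}\,\frac d{dt}\log L .
$$
By \eqref{etab}, $S(t_0)\le3\Lambda L_0^{1-p}E_0^p$. Since $L\le L_0$ and $E\ge E_0$, we also have $S(t)\ge\frac14L_0^{1-p}E_0^p$. Set $\tau(t):=\int_{t_0}^tdt'/L$. Integrating \eqref{S}, we find, with $C\ge1$,
$$
c\,\tau\le\log\Lambda+C+\frac C{E_0}\log\frac{L_0}L .
$$
Since $E_0\le1$ and $\Lambda\ge1$, this gives $L\le e\,L_0\Lambda^{E_0}\exp(-c'E_0\tau)$ with $c'=c/C$. Consequently,
$$
t-t_0=\int_0^{\tau(t)}L\,d\tau\le\frac{e\,L_0\Lambda^{E_0}}{c'E_0}=\frac{C_*\Lambda^{E_0}|t_0|}{m_0},\qquad C_*:=\frac{4e}{3c'} .
$$
By assumption, the right-hand side is smaller than $|t_0|/2$. Hence $t_1<t_0/2$, and the bound holds for $t_1-t_0$.
\end{proof}

\begin{thebibliography}{99}\small

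\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford Univ. Press, 2000.

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, Journ\'ees \'Equations aux D\'eriv\'ees Partielles, Saint-Jean-de-Monts, 1987.

\bibitem{Dafermos} C.M. Dafermos, \emph{Hyperbolic conservation laws in continuum physics}, 4th ed., Springer, 2016.

\bibitem{FP} H. Frid and M. Perepelitsa, Spatially periodic solutions in relativistic isentropic gas dynamics, Comm. Math. Phys. 250 (2004), 335--370.

\bibitem{Glimm} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{GT} J. Groah and B. Temple, Shock-wave solutions of the Einstein equations with perfect fluid sources: existence and consistency by a locally inertial Glimm scheme, Mem. Amer. Math. Soc. 172 (2004).

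\bibitem{GL13} N. Grubic and P.G. LeFloch, Weakly regular Einstein--Euler spacetimes with Gowdy symmetry. The global areal foliation, Arch. Ration. Mech. Anal. 208 (2013), 391--428.

\bibitem{GL15} N. Grubic and P.G. LeFloch, On the area of the symmetry orbits in weakly regular Einstein--Euler spacetimes with Gowdy symmetry, SIAM J. Math. Anal. 47 (2015), 669--683; arXiv:1411.3269.

\bibitem{HW} F. Huang and Z. Wang, Convergence of viscosity solutions for isothermal gas dynamics, SIAM J. Math. Anal. 34 (2002), 595--610.

\bibitem{IW} J. Isenberg and M. Weaver, On the area of the symmetry orbits in $T^2$ symmetric spacetimes, Class. Quantum Grav. 20 (2003), 3783--3796.

\bibitem{Lax} P.D. Lax, Shock waves and entropy, in \emph{Contributions to nonlinear functional analysis}, Academic Press, 1971, 603--634.

\bibitem{LL1} B. Le Floch and P.G. LeFloch, Stability and instability of torus-symmetric Einstein spacetimes with square-integrable connection, arXiv:2605.31585.

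\bibitem{LL2} B. Le Floch and P.G. LeFloch, Finite-energy spacetimes with torus symmetry. Cauchy stability of Einstein--Euler and Einstein--Navier--Stokes areal flows, arXiv:2608.31171.

\bibitem{LeFloch} P.G. LeFloch, Einstein spacetimes with weak regularity, arXiv:1009.1884.

\bibitem{LR} P.G. LeFloch and A.D. Rendall, A global foliation of Einstein--Euler spacetimes with Gowdy-symmetry on $T^3$, Arch. Ration. Mech. Anal. 201 (2011), 841--870.

\bibitem{LY} P.G. LeFloch and M. Yamazaki, Entropy solutions of the Euler equations for isothermal relativistic fluids, Int. J. Dyn. Syst. Differ. Equ. 1 (2007), 20--37.

\bibitem{Misner} C.W. Misner, Taub--NUT space as a counterexample to almost anything, in \emph{Relativity theory and astrophysics I}, Amer. Math. Soc., 1967, 160--169.

\bibitem{Moncrief} V. Moncrief, Global properties of Gowdy spacetimes with $T^3\times\mathbb R$ topology, Ann. Physics 132 (1981), 87--107.

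\bibitem{Nishida} T. Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, Proc. Japan Acad. 44 (1968), 642--646.

\bibitem{ST} J. Smoller and B. Temple, Global solutions of the relativistic Euler equations, Comm. Math. Phys. 156 (1993), 67--99.

\bibitem{Smulevici} J. Smulevici, On the area of the symmetry orbits of cosmological spacetimes with toroidal or hyperbolic symmetry, Anal. PDE 4 (2011), 191--245.

\bibitem{Weaver} M. Weaver, On the area of the symmetry orbits in $T^2$ symmetric spacetimes with Vlasov matter, Class. Quantum Grav. 21 (2004), 1079--1097.

\end{thebibliography}

\end{document}
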